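\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SheafExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
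\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\lcdef}{lcdef}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Kos}{Kos}

\begin{document}

\title{Local cohomology of toric varieties via reflexive one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B15, 14F10, 14M25, 32S35, 52B20}

\begin{abstract}
Kim and Venkatesh showed that on an $n$-dimensional toric variety $X$, the Hodge module $\cH^{-l}(\QQ^H_X[n])$ with $l>0$ is built from Tate twists of intersection cohomology modules and has weights in $[2,n-l-1]$. We narrow this interval to $[2m,n-l-m]$, where $m=\lceil l/e\rceil$ and $e$ is any positive integer such that the reflexive one-forms on each orbit closure $S$ have depth at least $\dim S-1-e$. Their interval is the case $e=n-3$. It follows that the local cohomological defect is at most $en/(e+3)$. This also holds for $e=0$, and characterizes the toric varieties all of whose orbit closures have defect zero.

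Two families of cones show that the result is optimal. The first realizes every combination of cohomological degree, Tate twist and codimension of support that we do not exclude. The second shows that the one-forms on $X$ alone give no such bound.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the weight filtration on the local cohomology of a complex toric variety. We show that in every cohomological degree it is constrained by the reflexive one-forms on the orbit closures, and we determine the exact form of the constraint.

\medskip
\noindent\textbf{Local cohomology and the trivial Hodge module.}
Let $X$ be an irreducible variety of dimension $n$, embedded with codimension $c$ in a smooth variety $Y$, and write $\QQ_X^{H'}=\QQ^H_X[n]$. The sheaf $\cH^{c+l}_X(\cO_Y)$ underlies a mixed Hodge module which, up to a Tate twist, is dual to $\cH^{-l}\QQ_X^{H'}$. The largest $l$ for which these modules are nonzero is the \emph{local cohomological defect} $\lcdef(X)$ of \cite{PS}. Musta\c{t}\u{a} and Popa \cite[Corollary 5.3]{MP} expressed it through the Du Bois complexes:
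\begin{equation}\label{eq:MP}
\lcdef(X)=\max_{p}\,\bigl(n-p-\depth\underline{\Omega}^p_X\bigr).
\end{equation}
It is at most $\max\{0,n-3\}$ when $X$ is Cohen--Macaulay \cite{DT}, and further general results on the depths in \eqref{eq:MP} were recently obtained by Burke \cite{Bur}. For $l>0$, the weights of $\cH^{-l}\QQ_X^{H'}$ are at most $n-l-1$ by work of Park and Popa \cite{PP}.

\medskip
\noindent\textbf{Toric varieties.}
Now let $X$ be the toric variety of a fan $\cP$, so that $\underline{\Omega}^p_X$ is the sheaf $\Omega_X^{[p]}$ of reflexive $p$-forms. We write $d_\lambda$ for the dimension of a cone $\lambda$, $S_\lambda$ for its orbit closure, and $\cP_d$ for the set of $d$-dimensional cones. Our starting point is the main theorem of Kim and Venkatesh.

\begin{theo}[{\cite[Theorem 1.1]{KV1}}]\label{theo:KV}
We have $\gr^W_n\cH^0\QQ_X^{H'}\simeq\IC^H_X$, and for $k>l\geq0$,
\[
\gr^W_{n-k}\cH^{-l}\QQ_X^{H'}\simeq\bigoplus_{j\geq1}\ \bigoplus_{\lambda\in\cP_{k+2j}}\IC^H_{S_\lambda}(-j)^{a_\lambda^{l,j}},
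\]
with multiplicities depending only on $\lambda$. All other graded pieces vanish. In particular, $\cH^{-l}\QQ_X^{H'}$ has weights in $[2,n-l-1]$ for $l>0$.
\end{theo}

They computed the multiplicities up to dimension $5$, and for cones over simple or simplicial polytopes. They also proved that $\lcdef(X)\leq c-1$ if the orbit closures of codimension $c\geq 1$ are simplicial \cite[Theorem 1.8]{KV1}. In the sequel \cite{KV2} they showed that $\lcdef(X)$ takes every value from $0$ to $n-3$ and is not determined by the face lattice.

We put $a_0^{0,0}=1$ to account for $\IC^H_X$, and set all remaining multiplicities equal to zero. Our results are as follows.

\subsection{Hodge module structure of $\QQ_X^{H'}$}
For a toric variety $X$, define
\[
\delta(X)=\max\bigl\{0,\ \dim X-1-\depth\Omega_X^{[1]}\bigr\},\qquad e(X)=\max_{\tau\in\cP}\delta(S_\tau).
\]
Thus $\delta$ records the term $p=1$ of \eqref{eq:MP}. Since reflexive sheaves on a normal variety satisfy $(S_2)$, we always have $e(X)\leq\max\{0,n-3\}$. The number $e(X)$ is given by elementary linear algebra (Lemma \ref{lemm:pd}), and unlike $\lcdef(X)$ it does not grow under products.

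\begin{theo}\label{theo:main}
Let $X$ be an $n$-dimensional toric variety and let $e\geq e(X)$ be an integer.
\begin{enumerate}
\item If $a_\lambda^{l,j}\neq0$, then
\[
l\leq e\cdot\min\{\,j,\ d_\lambda-2j-l\,\}.
\]
\item Suppose that $l>0$ and $\cH^{-l}\QQ_X^{H'}\neq0$. Then $e>0$, and with $m=\lceil l/e\rceil$, the module $\cH^{-l}\QQ_X^{H'}$ has weights in $[2m,\,n-l-m]$ and support of codimension at least $l+3m$.
\item In the situation of (2), we have $\cH^{-l'}\QQ_X^{H'}\neq0$ for some $l'$ with $l-e\leq l'<l$.
\end{enumerate}
In particular, $\lcdef(X)\leq\frac{e}{e+3}\,n$.
\end{theo}

The choice $e=\max\{0,n-3\}$ returns the interval $[2,n-l-1]$ and the bound of \cite{DT}. The inequality in (1) is the best possible for every $e$, by Theorem \ref{theo:sharp} below. We deduce it from a finer statement: a summand in cohomological degree $-l$ must be accounted for by one-forms along a short chain of non-overlapping intervals of the face lattice.

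\begin{theo}\label{theo:chain}
Suppose that $\lambda\neq0$ and $a_\lambda^{l,j}\neq0$. Then there are an integer $r\leq\min\{j,d_\lambda-2j-l\}$ and faces $\tau_1\subset\nu_1\subset\tau_2\subset\nu_2\subset\dots\subset\tau_r\subset\nu_r\subset\lambda$ such that
\[
l\leq\delta(S_{\tau_1}\cap U_{\nu_1})+\dots+\delta(S_{\tau_r}\cap U_{\nu_r}),
\]
where $U_\nu$ is the affine chart of $\nu$.
\end{theo}

The case $e=0$ of Theorem \ref{theo:main} gives a criterion for all the higher local cohomology to vanish. Cones over simple polytopes, treated in \cite[Theorem 1.7]{KV1}, satisfy condition (3) trivially.

\begin{coro}\label{coro:zero}
For a toric variety $X$, the following are equivalent:
\begin{enumerate}
\item $\lcdef(S)=0$ for every orbit closure $S\subset X$, including $X$;
\item $\depth\Omega_S^{[1]}\geq\dim S-1$ for every orbit closure $S\subset X$.
\end{enumerate}
If $X=U_\sigma$ for a full-dimensional cone $\sigma$, they are also equivalent to:
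\begin{enumerate}
\item[(3)] the space of linear relations among the ray generators of $\sigma^\vee$ has a basis which contains, for each face of $\sigma^\vee$, a basis of the relations among the ray generators of that face.
\end{enumerate}
\end{coro}

Kim and Venkatesh used their structure theorem to prove that $\depth\Omega_X^{[p]}>p$ for $0<p\leq n/2$ \cite[Theorem 1.3]{KV1}. Theorem \ref{theo:main} gives a margin which grows linearly with the distance from the middle degree.

\begin{theo}\label{theo:depth}
Let $X$ be an $n$-dimensional toric variety and let $e=e(X)$. For all $p\geq 0$,
\[
\depth\Omega_X^{[p]}\geq\max\Bigl\{\,n-(e+1)p,\ \ p+\frac{n-2p}{e+1}\,\Bigr\}.
\]
\end{theo}

The proofs use the combinatorial intersection cohomology of \cite{BBFK,BrL}, and the description of the derived category of sheaves on a fan by Braden and Lunts \cite{BL}. A weight complex in the sense of Bondarko \cite{Bon} turns the $a_\lambda^{l,j}$ into the multiplicities in a minimal resolution of the sheaf $\cA$ of conewise polynomial functions. The main step is to differentiate this resolution, using Atiyah's sequence of first-order jets \cite{Ati}. Euler's identity forces every summand with $j\geq1$ to arise from an earlier summand tensored with the sheaf of linear forms, and this tensor product raises $l$ by at most $e(X)$.

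\subsection{Cones of Lawrence type}
The first family of examples is a variant of the Lawrence construction \cite[\S6.6]{Zie}. Together with products, it shows that Theorems \ref{theo:KV} and \ref{theo:main}(1) list all the restrictions on the triple $(d_\lambda,l,j)$.

\begin{theo}\label{theo:sharp}
Let $e\geq0$, $i,j\geq1$ and $0\leq l\leq e\min\{i,j\}$ be integers. There is a full-dimensional cone $\sigma$ of dimension $l+2j+i$ with $e(U_\sigma)\leq e$ and $a_\sigma^{l,j}\neq0$.

Consequently, for $e,l\geq1$ and $m=\lceil l/e\rceil$, every integer in $[2m,n-l-m]$ is a weight of $\cH^{-l}\QQ_X^{H'}$ for some $n$-dimensional toric variety $X$ with $e(X)\leq e$.
\end{theo}

Taking $e$ large, we also see that the range in Theorem \ref{theo:KV} cannot be reduced in terms of the dimension alone.

\subsection{Gelfand--Tsetlin cones}
It is natural to ask whether $e(X)$ can be replaced by $\delta(X)$, so that only the one-forms on $X$ itself are involved. It cannot. In fact, the condition $\delta(X)=0$ allows $\lcdef(X)/\dim X$ to be arbitrarily close to $1$.

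\begin{theo}\label{theo:GT}
For every $k\geq3$ there is an affine toric variety $X$ of dimension $n=k^2-1$ with $\depth\Omega_X^{[1]}\geq n-1$ and $\lcdef(X)\geq(k-1)(k-2)$.
\end{theo}

Up to a factor $\CC^2$, these are the Gelfand--Tsetlin (or Hibi) degenerations of the affine cones over the Grassmannians $\mathrm{Gr}(k,2k)$, whose singular loci are studied in \cite{BrLa}.

\medskip
\noindent\textbf{Outline of the paper.}
Background is collected in \S\ref{sec:prelim} and \S\ref{sec:toric}, and in \S\ref{sec:Ishida} we rewrite $\delta$ and $e$ in terms of the fan. Theorems \ref{theo:main}, \ref{theo:chain}, \ref{theo:depth} and Corollary \ref{coro:zero} are proved in \S\ref{sec:structure}. The two families of examples occupy \S\ref{sec:Lawrence} and \S\ref{sec:GT}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hodge modules}
Our reference is \cite{Sai}. An object $K\in D^b\MHM(Z)$ has weights $\leq w$ (resp.\ $\geq w$) if each $\cH^pK$ has weights $\leq w+p$ (resp.\ $\geq w+p$). By \cite[\S4.5]{Sai},
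\begin{equation}\label{eq:orth}
\Hom(K,K')=0\quad\text{if $K$ has weights $\leq w$ and $K'$ has weights $\geq w+1$.}
\end{equation}
By the decomposition theorem, the mixed Hodge structure $\IH^k(Z)$ is a direct summand of $H^k(\widetilde Z)$ for a resolution $\widetilde Z\to Z$. The exterior product is exact, and we have $\QQ^{H'}_{Z_1}\boxtimes\QQ^{H'}_{Z_2}\simeq\QQ^{H'}_{Z_1\times Z_2}$ and $\IC^H_{Z_1}\boxtimes\IC^H_{Z_2}\simeq\IC^H_{Z_1\times Z_2}$.

\subsection{Depth}
The depth of a coherent sheaf is the minimum of its depths at closed points, and the zero sheaf has infinite depth. If $Z$ is Cohen--Macaulay, for instance toric, then local duality gives
\[
\dim Z-\depth\mathcal E=\max\{c:\SheafExt^c_{\cO_Z}(\mathcal E,\omega_Z)\neq0\}.
\]

\section{Toric and convex geometry}\label{sec:toric}

\subsection{Toric varieties}
Let $T$ be an $n$-dimensional torus with character lattice $M$ and cocharacter lattice $N$. Cones in $N_\RR$ are strongly convex, rational and polyhedral. We write $\tau\subset\nu$ when $\tau$ is a face of $\nu$, possibly equal to it. The span of $\tau$ is $\langle\tau\rangle$, and its annihilator is $\tau^\perp\subset M_\RR$. Our upper bounds are local on $X$, and $e(U_\sigma)\leq e(X)$ for each chart. So from now on $X=U_\sigma$, and $\cP$ is the set of faces of $\sigma$.

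\subsection{Sheaves on the fan}
A \emph{sheaf} $\cF$ on $\cP$ is a family of real vector spaces $\cF(\tau)$, its stalks, with compatible restriction maps $\cF(\nu)\to\cF(\tau)$ for $\tau\subset\nu$. Tensor operations are taken stalkwise over $\RR$. The sheaves $\cF_{\supset\tau}$, $\cF_{\subset\tau}$ and $\cF_{\{\tau\}}$ are obtained by keeping the stalks at the faces which contain $\tau$, lie in $\tau$, or equal $\tau$, and replacing the others by zero. We identify a vector space with the constant sheaf that it defines.

Orient all the faces. The \emph{cellular complex} of $\cF$ at $\nu$ has terms
\[
C^q_\nu(\cF)=\bigoplus_{\kappa\subset\nu,\ d_\kappa=d_\nu-q}\cF(\kappa),
\]
and its differential is the sum of the restriction maps with the incidence signs. The functor $C_\nu^\bullet$ is exact. We denote its cohomology by $H^q_\nu(\cF)$ and put $\Gamma_\nu\cF=H^0_\nu(\cF)$. For $\tau\subsetneq\nu$, the complex $C^\bullet_\nu(\RR_{\supset\tau})$ is the augmented chain complex of a nonempty polytope. Therefore
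\begin{equation}\label{eq:star}
H^q_\nu(\RR_{\supset\tau})=\begin{cases}\RR&\text{if $\tau=\nu$ and $q=0$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

The sheaf $\cF$ is \emph{flabby} if each map $\cF(\nu)\to\varprojlim_{\tau\subsetneq\nu}\cF(\tau)$ is surjective. The kernel of this map is $\Gamma_\nu\cF$. For flabby $\cF$, any choice of retractions $\cF(\tau)\to\Gamma_\tau\cF$ gives an isomorphism of sheaves of vector spaces
\begin{equation}\label{eq:flabby}
\cF\simeq\bigoplus_{\tau\in\cP}(\Gamma_\tau\cF)_{\supset\tau},
\end{equation}
as one checks by induction on the faces. In particular $H^q_\nu(\cF)=0$ for $q>0$. If $\cF$ is graded, we choose the retractions to be graded.

\subsection{Pure sheaves}\label{subsec:pure}
Let $\cA(\tau)$ be the ring of polynomial functions on $\langle\tau\rangle$, with linear forms in degree $1$. All $\cA$-modules are graded with finitely generated stalks, and morphisms preserve degrees. The part of degree $k$ is $\cF_k$, and $\cF(-j)_k=\cF_{k-j}$. An $\cA$-module is \emph{pure} if it is flabby and each $\cF(\tau)$ is free over $\cA(\tau)$.

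We need the following results of \cite{BBFK,BrL}; see also \cite[\S2]{Bra}, in particular Theorems 2.3 and 2.6 there.
\begin{enumerate}
\item[(a)] For each $\lambda\in\cP$ there is a pure sheaf $\cL^\lambda$, supported on the faces containing $\lambda$, with $\cL^\lambda(\lambda)=\cA(\lambda)$ and with only scalar endomorphisms. Every pure sheaf is a finite direct sum of sheaves $\cL^\lambda(-j)$. If $S_\lambda$ is simplicial, then $\cL^\lambda=\cA_{\supset\lambda}$.
\item[(b)] For $\lambda\subsetneq\nu$, the module $\cL^\lambda(\nu)$ is generated in degrees $<(d_\nu-d_\lambda)/2$, and $\Gamma_\nu\cL^\lambda$ is generated in degrees $>(d_\nu-d_\lambda)/2$.
\item[(c)] After doubling degrees, $\cA(\tau)=H_T^*(U_\tau,\RR)$ and $\cL^\lambda(\tau)=\IH_T^*(S_\lambda\cap U_\tau,\RR)$, compatibly with restrictions and module structures.
\end{enumerate}
We mostly use (b) in the form
\begin{equation}\label{eq:degree}
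\bigl(\Gamma_\nu\cL^\lambda(-j)\bigr)_k\neq0\ \Longrightarrow\ \lambda\subset\nu\ \text{ and }\ 2(k-j)\geq d_\nu-d_\lambda,
\end{equation}
where the inequality is strict if $\lambda\neq\nu$.

The next lemma is due to Braden and Lunts \cite[\S6]{BL}. We include the short proof.

\begin{lemm}\label{lemm:equiv}
The natural functor from the bounded homotopy category of pure sheaves to the bounded derived category $D^b(\cA)$ of $\cA$-modules is an equivalence.
\end{lemm}

\begin{proof}
Since $\Hom(\cA_{\subset\kappa}(-k),\cG)=\cG(\kappa)_k$, the modules $\cA_{\subset\kappa}(-k)$ are projective. By the dual of \eqref{eq:star}, the module $\cA_{\{\nu\}}$ has a resolution whose $q$-th term is the sum of the $\cA_{\subset\kappa}$ over the faces $\kappa$ of codimension $q$ in $\nu$. Hence $\Ext^q(\cA_{\{\nu\}}(-k),\cG)=H^q_\nu(\cG)_k$. A pure sheaf is an iterated extension of modules $\cA_{\{\nu\}}(-k)$. So there are no higher extensions between pure sheaves, and the functor is fully faithful.

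The quotient $\cL^\nu/\cA_{\{\nu\}}$ is an iterated extension of modules $\cA_{\{\nu'\}}(-k)$ with $\nu'\supsetneq\nu$. By descending induction on $\nu$, the essential image contains every $\cA_{\{\nu\}}(-k)$. These generate $D^b(\cA)$ by Hilbert's syzygy theorem.
\end{proof}

For a pure sheaf $\cF$, let $\mult_{\lambda,j}(\cF)$ be the degree $j$ part of the image of
\[
\Gamma_\lambda\cF\to\cF(\lambda)/\cA_1(\lambda)\cF(\lambda).
\]
This is an additive functor. By (a) and (b), it takes the value $\RR$ on $\cL^\lambda(-j)$ and vanishes on the other indecomposable pure sheaves. Applying it termwise to complexes, and using Lemma \ref{lemm:equiv}, we obtain cohomological functors $\mult^q_{\lambda,j}$ on $D^b(\cA)$.

A complex of pure sheaves is \emph{minimal} if every $\mult_{\lambda,j}$ kills its differential, that is, if the components of the differential between isomorphic indecomposable summands vanish. Cancelling the components that are isomorphisms, we see that every object $\cG$ of $D^b(\cA)$ is represented by a bounded minimal complex $\cG^\bullet$. The multiplicity of $\cL^\lambda(-j)$ in $\cG^q$ is then $\dim\mult^q_{\lambda,j}(\cG)$.

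\begin{lemm}\label{lemm:detect}
Let $\cG$ be an $\cA$-module with $\mult^q_{\lambda,j}(\cG)\neq0$. Then $H^p_\nu(\cG)_k\neq0$ for some $(\nu,k,p)$ satisfying
\begin{equation}\label{eq:triple}
\nu\subset\lambda,\qquad k\leq j,\qquad d_\nu-2k-p\geq d_\lambda-2j-q.
\end{equation}
\end{lemm}

\begin{proof}
Let $\cG^\bullet$ be a minimal complex representing $\cG$. Its terms are flabby, so $H^p_\nu(\cG)=H^p(\Gamma_\nu\cG^\bullet)$. Consider the triples $(\nu,k,p)$ satisfying \eqref{eq:triple} for which $\cL^\nu(-k)$ is a summand of $\cG^p$. One such triple is $(\lambda,j,q)$. Choose one with $p$ maximal, and let $g\in(\Gamma_\nu\cG^p)_k$ generate the stalk of that summand at $\nu$. By minimality, $g$ is not a coboundary in $\Gamma_\nu\cG^\bullet$.

Suppose that $dg$ has a nonzero component in a summand $\cL^{\nu'}(-k')$ of $\cG^{p+1}$. Then $\nu'\subset\nu$ and $2(k-k')>d_\nu-d_{\nu'}$. This follows from \eqref{eq:degree} if $\nu'\neq\nu$, and from minimality if $\nu'=\nu$. So $(\nu',k',p+1)$ satisfies \eqref{eq:triple}, against the choice of $p$. Hence $dg=0$, and $g$ defines a nonzero class.
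\end{proof}

\section{Ishida complex}\label{sec:Ishida}

Let $\cM\subset M_\RR$ be the subsheaf with $\cM(\tau)=\tau^\perp$, so that there is an exact sequence
\begin{equation}\label{eq:MA}
0\to\cM\to M_\RR\to\cA_1\to0.
\end{equation}
The cohomology of the exterior powers of $\cM$ was studied by Brion \cite{Bri}, and the case of the first power by Altmann and van Straten \cite{AvS}. The following is a restatement of Ishida's description of the dual of $\Omega^{[p]}$.

\begin{lemm}\label{lemm:Ishida}
For $\tau\in\cP$, the sheaf $\SheafExt^c(\Omega^{[p]}_{S_\tau},\omega_{S_\tau})$ is nonzero if and only if
\[
H_\nu^{d_\nu-d_\tau-c}\bigl((\textstyle\bigwedge^p\cM)_{\supset\tau}\bigr)\neq0\quad\text{for some }\nu\supset\tau.
\]
\end{lemm}

\begin{proof}
By \cite{Ish} (see also \cite[Theorem 4.11]{KV1}), these $\SheafExt$ sheaves are the cohomology of the complex whose term of degree $c$ is
\[
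\bigoplus_{\kappa\supset\tau,\ d_\kappa=d_\tau+c}{\textstyle\bigwedge^{n-d_\kappa-p}}\kappa^\perp\otimes_\RR\cO_{S_\kappa}.
\]
The differential is contraction with the primitive normal vectors, combined with restriction of functions. This complex is graded by $\tau^\perp\cap\sigma^\vee\cap M$. A degree in the relative interior of $\nu^\perp\cap\sigma^\vee$ picks out the terms with $\kappa\subset\nu$. Trivialize each $\det\kappa^\perp$ by a lattice generator. The wedge product then identifies $\bigwedge^{n-d_\kappa-p}\kappa^\perp$ with the dual of $\bigwedge^p\kappa^\perp$, and the contractions with the transposes of the signed inclusions. So this graded piece is the complexified dual of $C^\bullet_\nu((\bigwedge^p\cM)_{\supset\tau})$, with the stated indexing.
\end{proof}

\begin{coro}\label{coro:delta}
The number $\delta(S_\tau)$ is the least integer $\delta\geq0$ such that
\[
H^q_\nu\bigl((\cA_1)_{\supset\tau}\bigr)\neq0\ \Longrightarrow\ d_\nu-d_\tau-2-q\leq\delta.
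\]
\end{coro}

\begin{proof}
For $\nu\supsetneq\tau$ we have $H^q_\nu((\cA_1)_{\supset\tau})\simeq H^{q+1}_\nu(\cM_{\supset\tau})$, by \eqref{eq:star} and \eqref{eq:MA}. Now apply Lemma \ref{lemm:Ishida} with $p=1$. The face $\nu=\tau$ imposes no condition on either side.
\end{proof}

For the rest of this section, let $\sigma$ be full-dimensional, and fix a finite family $(u_a)_{a\in A}$ of generators of the cone $\sigma^\vee$. Put $A_\tau=\{a\in A:u_a\in\tau^\perp\}$. Let $\cR$ be the sheaf of graded polynomial rings $\cR(\tau)=\RR[\xi_a:a\in A_\tau]$, with the inclusions as restriction maps. Sending $\xi_a$ to $u_a$ gives an exact sequence
\begin{equation}\label{eq:DR}
0\to\cD\to\cR_1\to\cM\to0,
\end{equation}
where $\cD(\tau)$ is the space of linear relations among the $u_a$ with $a\in A_\tau$. The indecomposable projective sheaves of vector spaces are the $\RR_{\subset\kappa}$. We write $\pd$ for projective dimension in this category, with $\pd0=0$.

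\begin{lemm}\label{lemm:pd}
We have $e(X)=\pd\cD$. In particular:
\begin{enumerate}
\item if $l\geq 0$ and $\cD(\tau)=0$ whenever $d_\tau>l$, then $e(X)\leq l$;
\item $e(U_{\sigma_1\times\sigma_2})\leq\max\{e(U_{\sigma_1}),e(U_{\sigma_2})\}$ for full-dimensional cones $\sigma_1,\sigma_2$.
\end{enumerate}
\end{lemm}

\begin{proof}
By \eqref{eq:star}, the complex $C^\bullet_\nu((\RR_{\subset\kappa})_{\supset\tau})$ is acyclic unless $\kappa\cap\nu=\tau$, in which case it is $\RR$ in degree $d_\nu-d_\tau$. Apply this to the minimal projective resolution of $\cM$. We find that $H_\nu^{d_\nu-d_\tau-c}(\cM_{\supset\tau})$ vanishes for $c>\pd\cM$. For $\nu=\sigma$, its dimension is the multiplicity of $\RR_{\subset\tau}$ in the $c$-th term of the resolution. So $e(X)=\max\{0,\pd\cM-1\}$ by Lemma \ref{lemm:Ishida}. This equals $\pd\cD$, because $\cR_1=\bigoplus_a\RR_{\subset\sigma\cap u_a^\perp}$ is projective.

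Passing to the kernel of a projective cover lowers the largest dimension of a face in the support, which gives (1). For a product, $\cD$ is the direct sum of the pullbacks of the corresponding sheaves on the factors. Pullback is exact and takes $\RR_{\subset\kappa}$ to a sheaf of the same form, which gives (2).
\end{proof}

\section{The Hodge module structure of $\QQ_X^{H'}$}\label{sec:structure}

To a triple $(\lambda,l,j)$ with $a_\lambda^{l,j}\neq0$ we attach the integer
\[
i=d_\lambda-2j-l.
\]
The corresponding summand of $\gr^W\cH^{-l}\QQ_X^{H'}$ has weight $n-d_\lambda+2j=n-l-i$. By Theorem \ref{theo:KV}, we have $i,j\geq1$ unless $(\lambda,l,j)=(0,0,0)$.

\subsection{A minimal resolution}

\begin{prop}\label{prop:resolution}
There is a resolution $0\to\cA\to\cF^0\to\cF^1\to\cdots$ by a bounded minimal complex of pure sheaves, with
\[
\cF^i=\bigoplus_{d_\lambda-2j-l=i}\cL^\lambda(-j)^{a_\lambda^{l,j}}.
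\]
\end{prop}

\begin{proof}
We take the equivariant cohomology of a weight complex of the constant Hodge module, working on a finite approximation of the Borel construction.

\textbf{Step 1.} Fix $s\geq2n$, and let $T\simeq(\CC^*)^n$ act on $E=(\CC^{s+1}\setminus\{0\})^n$ by scaling the factors. For a toric $T$-variety $Z$, put $Z'=(Z\times E)/T$. In degrees at most $2s$, the cohomology and intersection cohomology of $Z'$ are the equivariant ones of $Z$. The equivariant cohomology ring of a smooth toric variety is generated by first Chern classes of equivariant line bundles \cite[\S12.4]{CLS}, and so is $H^*_T(U_\tau)$. Using a toric resolution of $S_\lambda\cap U_\tau$, we conclude that $H^k(U'_\tau)$ and $\IH^k(S'_\lambda\cap U'_\tau)$ are pure of weight $k$ for $k\leq2s$.

The variety $X'$ is toric, and it is covered by invariant open sets isomorphic to $X\times\CC^{sn}$. Apply Theorem \ref{theo:KV} to $X'$ and restrict to these sets. This shows that the summands of $\gr^W\cH^{-l}\QQ^{H'}_{X'}$ are the modules $\IC^H_{S'_\lambda}(-j)$, with the same multiplicities $a_\lambda^{l,j}$ as on $X$. Put $K^0=\QQ^H_{X'}$ and $G^{i,p}=\gr^W_{p-i}\cH^pK^0$. Then
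\[
P^i:=\bigoplus_pG^{i,p}[i-p]\simeq\bigoplus_{d_\lambda-2j-l=i}\IC^H_{S'_\lambda}(-j)[-\dim S'_\lambda-2j]^{a_\lambda^{l,j}},
\]
and $P^i=0$ unless $0\leq i\leq n$. For $k\leq2s$, the group $\HH^k(U'_\tau,P^i)$ is pure of weight $k$. By \S\ref{subsec:pure}(c), after extending scalars to $\RR$ it equals $\cF^i(\tau)_{k/2}$ for $k$ even, and it vanishes for $k$ odd.

\textbf{Step 2.} We construct exact triangles
\[
K^{i+1}\to K^i\to P^i[-i]\xrightarrow{+1}
\]
with $\cH^pK^i=W_{p-i}\cH^pK^0$. Suppose that $K^i$ is given, and let $t_{\leq p}$, $t_{>p}$ be the standard truncations. The obstruction to extending the projection $t_{\leq p}K^i\to G^{i,p}[-p]$ to $K^i$ lies in $\Hom(t_{>p}K^i,G^{i,p}[1-p])$. This group vanishes by \eqref{eq:orth}, since the source has weights $\leq-i$ and the target is pure of weight $1-i$. The sum of the extensions is a map $K^i\to P^i[-i]$ inducing the natural surjection on each $\cH^p$, and we complete it to a triangle.

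The connecting map $P^i\to K^{i+1}[i+1]$ is zero on every $\cH^p$. Hence so is its composite $d^i\colon P^i\to P^{i+1}$ with the next projection. In particular, the components of $d^i$ between two copies of the same shifted simple Hodge module vanish.

\textbf{Step 3.} The triangles give spectral sequences of mixed Hodge structures
\[
E_1^{i,k}=\HH^k(U'_\tau,P^i)\Longrightarrow H^{i+k}(U'_\tau),
\]
with first differentials induced by the $d^i$. They are compatible with restriction to smaller faces and with the action of $H^*(U'_\tau)$. Let $k\leq2n$. As there are only $n+1$ columns, every term joined to $E_r^{i,k}$ by a differential is in the range of Step 1, and so is $H^{i+k}(U'_\tau)$. Comparing weights, we get $E_2^{i,k}=E_\infty^{i,k}$, and this vanishes for $i>0$. Thus we obtain the complex $0\to\cA\to\cF^\bullet$ in degrees at most $n$, and it is exact in those degrees.

All stalks of $\cA$ and of the $\cF^i$ are free and generated in degrees at most $n$, by \S\ref{subsec:pure}(b). So the maps extend uniquely to a complex of $\cA$-modules. Each stalk of this complex is the direct sum of a contractible complex and a complex of free modules whose differential has entries of positive degree. If the second summand were nonzero, it would have cohomology in the lowest degree of a generator, which is at most $n$. So the complex is exact. It is minimal by the last sentence of Step 2.
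\end{proof}

\subsection{Proof of Theorems \ref{theo:main} and \ref{theo:chain}}
Both theorems follow by iterating the next statement.

\begin{prop}\label{prop:descent}
Suppose that $a_\lambda^{l,j}\neq0$ with $j\neq0$, and let $i=d_\lambda-2j-l$. Then there are faces $\mu\subset\tau\subset\nu\subset\lambda$ and integers $l',j'$ with $a_\mu^{l',j'}\neq0$ such that, with $i'=d_\mu-2j'-l'$,
\[
i'<i,\qquad j'<j,\qquad l\leq l'+\delta(S_\tau\cap U_\nu).
\]
\end{prop}

\begin{proof}
We may assume that $\sigma=\lambda$. Write $\mult^q=\mult^q_{\sigma,j}$, and let $\cF^\bullet$ be the resolution of Proposition \ref{prop:resolution}. The hypothesis says that $\mult^i(\cA)\neq0$.

\textbf{Step 1.} Jets and Euler's identity.

For an $\cA$-module $\cG$, give $\cA_1\otimes\cG$ the module structure of the second factor and the total grading. Let $J\cG=\cG\oplus(\cA_1\otimes\cG)$, where a linear form $u$ acts by
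\[
u\cdot(f,\ v\otimes g)=(uf,\ u\otimes f+v\otimes ug).
\]
These operators commute, so $J$ is an exact functor on $\cA$-modules. There is a natural exact sequence
\begin{equation}\label{eq:jet}
0\to\cA_1\otimes\cG\to J\cG\to\cG\to0.
\end{equation}
Define $\eta_\cG\colon J\cG\to\cG$ on homogeneous elements by
\[
\eta_\cG(f,\ v\otimes g)=(\deg f-j)f-vg.
\]
This map is natural in $\cG$. It is $\cA$-linear because $(\deg f+1-j)uf-uf=u(\deg f-j)f$. It has two further properties.
\begin{enumerate}
\item[(i)] The map $\eta_\cA$ is a split surjection, since $\eta_\cA(1,0)=-j\neq0$.
\item[(ii)] If $\cG$ is pure, then $\mult^0(\eta_\cG)=0$.
\end{enumerate}
For (ii) we may take $\cG$ indecomposable. Then $\mult^0(\cG)=0$ unless $\cG=\cL^\sigma(-j)=\cA_{\{\sigma\}}(-j)$. In that case $J\cG$ is a free module supported at $\sigma$, hence pure, and $\eta_\cG$ vanishes in degree $j$. This proves (ii).

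\textbf{Step 2.} We claim that $\mult^{i-i'}(J\cF^{i'})\neq0$ for some $i'<i$.

Suppose not. Let $\cF^{\geq i}$ be the subcomplex formed by the terms of cohomological degree at least $i$, and let $\cF^{<i}$ be the quotient. Then $\mult^i(J\cF^{<i})=0$. The maps $\cF^i[-i]\leftarrow\cF^{\geq i}\to\cF^\bullet$ therefore give a commutative diagram
\[
\begin{tikzcd}
\mult^0(J\cF^i)\ar[d,"\eta"]&\mult^i(J\cF^{\geq i})\ar[l]\ar[r,two heads]\ar[d,"\eta"]&\mult^i(J\cA)\ar[d,"\eta"]\\
\mult^0(\cF^i)&\mult^i(\cF^{\geq i})\ar[l,"\simeq"']\ar[r,"\simeq"]&\mult^i(\cA).
\end{tikzcd}
\]
The bottom arrows are isomorphisms by minimality. The left vertical arrow is zero by (ii). Hence the middle one is zero, and then so is the right one. But the right one is surjective by (i), and $\mult^i(\cA)\neq0$. This proves the claim.

\textbf{Step 3.} Put $q=i-i'\geq1$. Since $\cF^{i'}$ is pure, $\mult^q(\cF^{i'})=0$. By \eqref{eq:jet} and Step 2, there is a summand $\cL^\mu(-j')$ of $\cF^{i'}$ such that $\cG=\cA_1\otimes\cL^\mu(-j')$ has $\mult^q(\cG)\neq0$. With $l'=d_\mu-2j'-i'$, we have $a_\mu^{l',j'}\neq0$.

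Lemma \ref{lemm:detect} provides $(\nu,k,p)$ with $H^p_\nu(\cG)_k\neq0$, $k\leq j$ and $d_\nu-2k-p\geq d_\lambda-2j-q$. By \eqref{eq:flabby}, there is an isomorphism of sheaves of vector spaces
\[
\cG_k\simeq\bigoplus_\tau\bigl(\Gamma_\tau\cL^\mu(-j')\bigr)_{k-1}\otimes(\cA_1)_{\supset\tau}.
\]
So for some $\tau\subset\nu$, both $(\Gamma_\tau\cL^\mu(-j'))_{k-1}$ and $H^p_\nu((\cA_1)_{\supset\tau})$ are nonzero. From \eqref{eq:degree}, and from Corollary \ref{coro:delta} applied to $U_\nu$, we get $\mu\subset\tau$ and
\[
2(k-1-j')\geq d_\tau-d_\mu\geq0,\qquad d_\nu-d_\tau-2-p\leq\delta(S_\tau\cap U_\nu).
\]
It follows that $j'<k\leq j$ and
\begin{align*}
l=(d_\lambda-2j-q)-i'&\leq d_\nu-2k-p-i'\\
&\leq(d_\mu-2j'-i')+(d_\nu-d_\tau-2-p)\leq l'+\delta(S_\tau\cap U_\nu).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:chain}]
Apply Proposition \ref{prop:descent} to $(\lambda,l,j)$, then to $(\mu,l',j')$, and so on. Both $i$ and $j$ drop at each step and remain nonnegative. So we reach $(0,0,0)$ after $r\leq\min\{i,j\}$ steps. The pairs $\tau\subset\nu$ met along the way, in reverse order, form the required chain.
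\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Part (1) follows from Theorem \ref{theo:chain}, since $\delta(S_\tau\cap U_\nu)\leq\delta(S_\tau)\leq e$.

If $l>0$ and $a_\lambda^{l,j}\neq0$, then (1) gives $e>0$ and $i,j\geq m$. The weight $n-d_\lambda+2j=n-l-i$ therefore lies in $[2m,n-l-m]$, and $d_\lambda=l+2j+i\geq l+3m$. This proves (2). It also gives $n\geq l+3l/e$, which is the bound on $\lcdef(X)$.

For (3), iterate Proposition \ref{prop:descent} starting from a summand of $\gr^W\cH^{-l}\QQ_X^{H'}$. The cohomological index goes from $l$ to $0$, and it drops by at most $e$ at each step. Take for $l'$ its first value smaller than $l$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:zero}]
Condition (1) implies (2) by \eqref{eq:MP}. If (2) holds, then $e(S)=0$ for every orbit closure $S$, and Theorem \ref{theo:main} gives (1).

Let $(u_a)$ be the ray generators of $\sigma^\vee$. By Lemma \ref{lemm:pd}, condition (2) says that $\cD$ is a direct sum of sheaves $\RR_{\subset\kappa}$. A relation $v\in\cD(0)$ lies in $\cD(\tau)$ if and only if $\tau\subset\kappa_v$, where $\kappa_v$ is the face of $\sigma$ cut out by the $u_a$ occurring in $v$. So such a decomposition of $\cD$ amounts to a basis as in (3).
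\end{proof}

\subsection{Depth of reflexive differentials}

\begin{proof}[Proof of Theorem \ref{theo:depth}]
Suppose that $\SheafExt^c(\Omega^{[p]}_X,\omega_X)\neq0$. By Lemma \ref{lemm:Ishida}, we have $H_\nu^{d_\nu-c}(\bigwedge^p\cM)\neq0$ for some $\nu$. The Koszul complex of \eqref{eq:MA} is a resolution of $\bigwedge^p\cM$, with $\bigwedge^{p-k}M_\RR\otimes\cA_k$ in degree $k$. By Proposition \ref{prop:resolution}, the groups $H_\nu^\bullet(\bigwedge^p\cM)$ are thus computed by the double complex
\[
{\textstyle\bigwedge^{p-k}}M_\RR\otimes(\Gamma_\nu\cF^i)_k,\qquad\text{placed in total degree $i+k$.}
\]

The $\cA(\nu)$-module $\Gamma_\nu\cF^i$ is free. Indeed, it has the right resolution $C^\bullet_\nu(\cF^i)$, whose term of degree $q$ has depth at least $d_\nu-q$. For a free $\cA(\nu)$-module with one generator in degree $k$, the Koszul cohomology is $\bigwedge^{p-k}\nu^\perp$, in degree $k$. Hence there are $i,k$ and a summand $\cL^\lambda(-j)$ of $\cF^i$ such that
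\[
i+k=d_\nu-c,\qquad0\leq p-k\leq n-d_\nu,\qquad\bigl(\Gamma_\nu\cL^\lambda(-j)\bigr)_k\neq0.
\]
The first two conditions give $i\leq n-c-p$. By \eqref{eq:degree}, we have $j\leq k\leq p$ and
\[
l:=d_\lambda-2j-i\geq d_\nu-2k-i=c-k\geq c-p.
\]
Theorem \ref{theo:main}(1) now yields $c-p\leq e\min\{p,\,n-c-p\}$. For $c=n-\depth\Omega_X^{[p]}$, this is the assertion.
\end{proof}

\begin{rema}
Kim and Venkatesh ask whether the last map of the Ishida complex dual to $\Omega^{[p]}$ remains surjective for $p\leq n/2$ when $\sigma$ is not rational \cite[Remark 5.2]{KV1}. It does. Properties (a) and (b) of \S\ref{subsec:pure} hold for all real cones, the latter by Karu's theorem \cite{Kar}; see \cite[Theorem 2.6]{Bra}. So $\cA$ is still represented by a minimal complex $\cF^\bullet$. If $j_0$ is the least twist occurring in it, then by \eqref{eq:degree} the multiplicity of $\cL^\nu(-j_0)$ in $\cF^i$ is $\dim H^i_\nu(\cA)_{j_0}$. Hence the only summand with $j\leq0$ is one copy of $\cL^0$ in $\cF^0$. The proof of Proposition \ref{prop:descent} then shows, by induction on $j$, that all other summands have $i\geq1$. Now let $\sigma$ be full-dimensional with $n>0$, and take $\nu=\sigma$ and $c=n-p$ in the proof above. If $H^p_\sigma(\bigwedge^p\cM)\neq0$, we get $k=p$, $i=0$ and $(\Gamma_\sigma\cL^0)_p\neq0$, so that $p>n/2$. This group is dual to the cokernel in question.
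\end{rema}

\section{Cones of Lawrence type}\label{sec:Lawrence}

\subsection{A nonvanishing criterion}
Let $\sigma$ be full-dimensional, and keep the notation $u_a$, $A_\tau$, $\cR$, $\cD$ of \S\ref{sec:Ishida}. The next lemma bounds the multiplicities from below when $\sigma^\vee$ is sufficiently neighborly.

\begin{lemm}\label{lemm:lower}
Let $j\geq1$, and assume that
\begin{enumerate}
\item every subset of $A$ with at most $j$ elements is of the form $A_\tau$;
\item $\cD(\tau)=0$ whenever $n-d_\tau\leq2j$.
\end{enumerate}
Then $a_\sigma^{l,j}\geq\dim H_\sigma^{n-l}(\Sym^j\cD)$ for all $l$.
\end{lemm}

\begin{proof}
For an $\cA$-module $\cG$, form the complex of sheaves
\[
\Kos(\cG)=\bigoplus_{k+p+s=j}\cG_k\otimes{\textstyle\bigwedge^p}M_\RR\otimes\cR_s,
\]
with the displayed summand in cohomological degree $2k+p$. For a basis $(w_b)$ of $M_\RR$, with $\iota_b$ denoting contraction with the dual basis, the differential is
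\[
\sum_bw_b\otimes\iota_b\otimes1+\sum_{a\in A}1\otimes(u_a\wedge\cdot\,)\otimes\frac{\partial}{\partial\xi_a}.
\]
Its square on the stalk at $\tau$ is $\sum_{a\in A_\tau}u_a\otimes1\otimes\partial/\partial\xi_a$. This is zero because these $u_a$ vanish in $\cA(\tau)$. Let $\Phi(\cG)$ be the total complex of $C^\bullet_\sigma(\Kos(\cG))$. The functor $\Phi$ is exact.

By \eqref{eq:MA} and \eqref{eq:DR}, the complex $\cR_1\to M_\RR\to\cA_1$ is a resolution of $\cD$. On the faces containing $\lambda$, the complex $\Kos(\cA_{\supset\lambda}(-j'))$ is a shift of its $(j-j')$-th graded symmetric power. Hence there is a quasi-isomorphism
\begin{equation}\label{eq:Kos}
\Kos(\cA_{\supset\lambda}(-j'))\simeq(\Sym^{j-j'}\cD)_{\supset\lambda}[-2j'],
\end{equation}
where negative symmetric powers are zero. In particular $H^q\Phi(\cA)=H^q_\sigma(\Sym^j\cD)$.

Now let $\cG=\cL^\lambda(-j')$ with $j'\geq0$. We claim that $\Phi(\cG)\simeq\RR[-2j]$ if $(\lambda,j')=(\sigma,j)$, and that $\Phi(\cG)$ is acyclic otherwise.

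Suppose first that $n-d_\lambda\leq2j$. By (2), $\cD$ vanishes on all faces containing $\lambda$. So $S_\lambda$ is simplicial and $\cL^\lambda=\cA_{\supset\lambda}$. The claim follows from \eqref{eq:Kos} and \eqref{eq:star}.

Suppose next that $n-d_\lambda>2j$. By (1), the support of a monomial of degree $s\leq j$ is some $A_\tau$, and $n-d_\tau\leq|A_\tau|\leq s$. This monomial spans a summand $\RR_{\subset\tau}$ of $\cR_s$. The complex $C_\sigma^\bullet(\cG_k\otimes\RR_{\subset\tau})$ is a shift of $C^\bullet_\tau(\cG)_k$, so its only cohomology is $(\Gamma_\tau\cG)_k$. If this were nonzero with $k+s\leq j$, then \eqref{eq:degree} would give $n-d_\lambda\leq s+2k\leq2j$, a contradiction. So $C_\sigma^\bullet$ is acyclic on each term of $\Kos(\cG)$, and the claim is proved.

Applying $\Phi$ to the resolution of Proposition \ref{prop:resolution}, we conclude that $\dim H^{2j+i}\Phi(\cA)$ is at most the multiplicity of $\cL^\sigma(-j)$ in $\cF^i$. Take $i=n-2j-l$.
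\end{proof}

\subsection{Proof of Theorem \ref{theo:sharp}}
Given $i,j\geq1$ and $l\geq0$, put $t=j+l+1$ and $b_h=(1,h,\dots,h^l)\in\RR^{l+1}$. Any $l+1$ of the vectors $b_h$ are linearly independent. Define
\[
\sigma(i,j,l)=\Bigl\{(x,y)\in\RR_{\geq0}^{t+i-1}\times\RR_{\geq0}^{t}:\ \sum_{h=1}^{t+i-1}x_hb_h=\sum_{h=1}^{t}y_hb_h\Bigr\}.
\]
The lattice $N$ is the group of integer solutions of these equations. Its rank is $n=l+2j+i$.

\begin{prop}\label{prop:block}
For $\sigma=\sigma(i,j,l)$, we have $d_\sigma=n$, $e(U_\sigma)\leq l$ and $a_\sigma^{l,j}\neq0$.
\end{prop}

\begin{proof}
We take the coordinate functions as the generators $u_a$ of $\sigma^\vee$. Any set of coordinates containing $l+1$ pairs $\{x_h,y_h\}$ is the support of a point of $\sigma$. Indeed, we can give the other coordinates of the set positive values and solve for the $l+1$ differences $x_h-y_h$. So $\sigma$ is full-dimensional. Since $t-j=l+1$, condition (1) of Lemma \ref{lemm:lower} holds as well.

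The relations among the coordinates on $N_\RR$ are $\sum f(h)x_h=\sum f(h)y_h$, where $f\in\RR[z]$ has degree at most $l$. For a face $\tau$, let $Z$ be the set of $h$ such that $x_h$ or $y_h$ is not identically zero on $\tau$. Then $\cD(\tau)$ is the space of such polynomials $f$ vanishing on $Z$, and it is nonzero exactly when $|Z|\leq l$. In that case the $b_h$ with $h\in Z$ are independent. So $Z\subset\{1,\dots,t\}$, and $\tau$ is the simplicial cone
\[
\tau_Z=\{x_h=y_h\geq0\text{ for }h\in Z,\ \text{all other coordinates zero}\}
\]
of dimension $|Z|$. Conversely, each $Z\subset\{1,\dots,t\}$ with $|Z|\leq l$ defines such a face. In particular $\cD(\tau)=0$ for $d_\tau>l$. This gives condition (2) of Lemma \ref{lemm:lower}, and it gives $e(U_\sigma)\leq l$ by Lemma \ref{lemm:pd}.

It remains to show that
\[
H_\sigma^{n-l}(\Sym^j\cD)=\ker\Bigl(\bigoplus_{|Z|=l}\Sym^j\cD(\tau_Z)\to\bigoplus_{|Z|=l-1}\Sym^j\cD(\tau_Z)\Bigr)
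\]
is nonzero. This is clear for $l=0$, so let $l\geq1$. Put $F(z)=\prod_{h=1}^t(z-h)$. For an ordered subset $Z=(h_1,\dots,h_r)$, orient $\tau_Z$ by the ordering, and set
\[
f_Z=\prod_{h\in Z}(z-h),\qquad c_Z=\frac{\prod_{\alpha<\beta}(h_\beta-h_\alpha)}{\prod_{h\in Z}F'(h)}.
\]
Since $c_Z$ is alternating, the elements $c_Zf_Z^{\otimes j}$ with $|Z|=l$ define a nonzero cellular cochain. For $|Z'|=l-1$ and $B=\{1,\dots,t\}\setminus Z'$, the component of its differential at $\tau_{Z'}$ is
\[
\pm c_{Z'}\sum_{h\in B}\frac{(zf_{Z'}-hf_{Z'})^{\otimes j}}{\prod_{h'\in B\setminus\{h\}}(h-h')}.
\]
Here $|B|=j+2$, and the numerator is a vector-valued polynomial of degree $j$ in $h$. The sum is a divided difference of order $j+1$ of this polynomial, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sharp}]
Let $r=\min\{i,j\}$. Write $i$, $j$ and $l$ as sums of $r$ integers $i_k\geq1$, $j_k\geq1$ and $0\leq l_k\leq e$, and let $\sigma$ be the product of the cones $\sigma_k=\sigma(i_k,j_k,l_k)$. It has dimension $l+2j+i$. By Lemma \ref{lemm:pd} and Proposition \ref{prop:block}, we have $e(U_\sigma)\leq e$. Taking exterior products gives $a_\sigma^{l,j}\geq\prod_ka_{\sigma_k}^{l_k,j_k}>0$.

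Given $w\in[2m,n-l-m]$, apply this with $j=m$ and $i=n-l-w\geq m$. Then $d_\sigma=n-w+2m\leq n$. The variety $X=U_\sigma\times\CC^{w-2m}$ has $e(X)\leq e$, and $w=n-l-i$ is a weight of $\cH^{-l}\QQ_X^{H'}$.
\end{proof}

\section{Gelfand--Tsetlin cones}\label{sec:GT}

Give the grid $\Pi=\{0,\dots,k-1\}^2$ the product order. Let $M$ be the group of integer-valued functions on $\Pi$ modulo constants, and let $\sigma^\vee$ be the cone of order-preserving functions. Then $\sigma$ has dimension $n=k^2-1$. It is generated by the functionals $u\mapsto u(\beta)-u(\alpha)$, one for each edge $\alpha<\beta$ of the grid.

\begin{proof}[Proof of Theorem \ref{theo:GT}]
We show that $X=U_\sigma$ has the required properties.

\textbf{Step 1.} The depth of $\Omega_X^{[1]}$.

Every interval of $\Pi$ is the only non-singleton level set of some order-preserving function. So the edges of the grid correspond to the rays $\rho$ of $\sigma$, and each unit square defines a three-dimensional face $\gamma$.

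Let $\tau$ be the face cut out by an order-preserving function $u$. Its rays are the edges on which $u$ is constant, and the linear relations among them form the cycle space of the graph of these edges. Consider a simple cycle of this graph. Each grid point inside it lies between two points of the cycle in the same row, so $u$ is constant on the enclosed region. Hence the cycle space is spanned by the boundaries of the unit squares in the graph, and these are independent by planarity. Dualizing, we obtain an exact sequence
\begin{equation}\label{eq:GT}
0\to\cA_1\to\bigoplus_\rho\RR_{\supset\rho}\to\bigoplus_\gamma\RR_{\supset\gamma}\to0.
\end{equation}
By \eqref{eq:star}, $H^q_\nu(\cA_1)$ vanishes unless $(d_\nu,q)$ is $(1,0)$ or $(3,1)$. So $\delta(X)=0$ by Corollary \ref{coro:delta}.

\textbf{Step 2.} Put $r=k-1$. We show that $H^r_\sigma(\cA)_r\neq0$.

The $r$-th graded symmetric power of the resolution \eqref{eq:GT} is a resolution of $\cA_r$. Its term of degree $q$ has a summand $\RR_{\supset\nu}$ for each monomial in $r-q$ edges and $q$ distinct squares, where $\nu$ is the smallest face containing all the factors. By \eqref{eq:star}, only the monomials with $\nu=\sigma$ contribute to $H^\bullet_\sigma(\cA)_r$. The condition $\nu=\sigma$ means that every order-preserving function which is constant on each factor is constant on $\Pi$.

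Call the sum of the two coordinates of a point its rank. For $1\leq h\leq2r$, the indicator function of $\{\text{rank}\geq h\}$ is order-preserving. Exactly one of these $2r$ functions is nonconstant on a given edge, and exactly two on a given square. So if $\nu=\sigma$, then all $r$ factors are squares, and they can be numbered so that the $h$-th runs from rank $2h-2$ to rank $2h$.

The bottom corner $\beta$ of the $(h+1)$-th square must be the top corner of the $h$-th. Otherwise the indicator function of $\{\text{rank}>2h\}\cup\{\beta\}$ would be order-preserving, nonconstant, and constant on every factor. So the factors are the $r$ squares along the diagonal. These connect the minimum of $\Pi$ to its maximum, so they do have $\nu=\sigma$. Exactly one monomial contributes, and it has degree $q=r$.

\textbf{Step 3.} By Step 2 and Proposition \ref{prop:resolution}, we have $(\Gamma_\sigma\cF^r)_r\neq0$. By \eqref{eq:degree}, some summand $\cL^\lambda(-j)$ of $\cF^r$ satisfies $2(r-j)\geq n-d_\lambda$. Then $a_\lambda^{l,j}\neq0$ for
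\[
l=d_\lambda-2j-r\geq n-3r=(k-1)(k-2),
\]
and so $\lcdef(X)\geq(k-1)(k-2)$.
\end{proof}

\begin{thebibliography}{BBFK02}

\bibitem[AvS00]{AvS} K.~Altmann and D.~van Straten, \emph{The polyhedral Hodge number $h^{2,1}$ and vanishing of obstructions}, Tohoku Math. J. \textbf{52} (2000).

\bibitem[Ati57]{Ati} M.~F. Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. \textbf{85} (1957).

\bibitem[BBFK02]{BBFK} G.~Barthel, J.-P. Brasselet, K.-H. Fieseler and L.~Kaup, \emph{Combinatorial intersection cohomology for fans}, Tohoku Math. J. \textbf{54} (2002).

\bibitem[Bon10]{Bon} M.~V. Bondarko, \emph{Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory \textbf{6} (2010).

\bibitem[Bra06]{Bra} T.~Braden, \emph{Remarks on the combinatorial intersection cohomology of fans}, Pure Appl. Math. Q. \textbf{2} (2006); arXiv:math/0511488.

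\bibitem[BL06]{BL} T.~Braden and V.~A. Lunts, \emph{Equivariant-constructible Koszul duality for dual toric varieties}, Adv. Math. \textbf{201} (2006); arXiv:math/0409495.

\bibitem[BrL03]{BrL} P.~Bressler and V.~A. Lunts, \emph{Intersection cohomology on nonrational polytopes}, Compositio Math. \textbf{135} (2003).

\bibitem[Bri97]{Bri} M.~Brion, \emph{The structure of the polytope algebra}, Tohoku Math. J. \textbf{49} (1997).

\bibitem[BrLa06]{BrLa} J.~A. Brown and V.~Lakshmibai, \emph{Singular loci of Grassmann--Hibi toric varieties}, arXiv:math/0612289.

\bibitem[Bur26]{Bur} A.~Burke, \emph{Local cohomological defect and a conjecture of Musta\c{t}\u{a}--Popa}, arXiv:2602.05197.

\bibitem[CLS11]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[DT16]{DT} H.~Dao and S.~Takagi, \emph{On the relationship between depth and cohomological dimension}, Compos. Math. \textbf{152} (2016).

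\bibitem[Ish87]{Ish} M.-N. Ishida, \emph{Torus embeddings and de Rham complexes}, in Commutative algebra and combinatorics (Kyoto, 1985), Adv. Stud. Pure Math. 11, 1987.

\bibitem[Kar04]{Kar} K.~Karu, \emph{Hard Lefschetz theorem for nonrational polytopes}, Invent. Math. \textbf{157} (2004).

\bibitem[KV25a]{KV1} H.~Kim and S.~Venkatesh, \emph{Local cohomology and singular cohomology of toric varieties via mixed Hodge modules}, arXiv:2505.10417.

\bibitem[KV25b]{KV2} H.~Kim and S.~Venkatesh, \emph{Lefschetz morphisms on singular cohomology and local cohomological dimension of toric varieties}, arXiv:2506.03026.

\bibitem[MP22]{MP} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge filtration on local cohomology, Du Bois complex, and local cohomological dimension}, Forum Math. Pi \textbf{10} (2022).

\bibitem[PP24]{PP} S.~G. Park and M.~Popa, \emph{Lefschetz theorems, $\QQ$-factoriality, and Hodge symmetry for singular varieties}, preprint, 2024.

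\bibitem[PS24]{PS} M.~Popa and W.~Shen, \emph{Du Bois complexes of cones over singular varieties, local cohomological dimension, and $K$-groups}, arXiv:2406.03593.

\bibitem[Sai90]{Sai} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990).

\bibitem[Zie95]{Zie} G.~M. Ziegler, \emph{Lectures on polytopes}, Grad. Texts in Math. 152, Springer, 1995.

\end{thebibliography}

\end{document}
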